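# Exact onset theory of the square to stripe transition in a model of vertically oscillated granular layers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the square to stripe transition of the Park–Moon continuum model near the onset of waves. The collisional pressure leads to a nonanalytic amplitude equation, which we derive with an error bound for solutions of finite energy and controlled density. Let $R$ be the ratio of local saturation to inertia and $\tau$ the fraction of a cycle spent in flight. To leading order, squares are selected for $R<0.366\sqrt{\tau-\tau_c}$ and stripes for $R>0.401\sqrt{\tau-\tau_c}$. In between, both are unstable and a third pattern takes over, made of two orthogonal waves of unequal amplitude. The transition is continuous and has no hysteresis. The selected pattern is stable against critical waves of every other orientation.

---

A layer of grains on a vibrating plate develops subharmonic standing waves when the acceleration exceeds a threshold [1,2]. The waves form squares at low drive frequency $f$ and stripes at high $f$. The change takes place continuously over a narrow band of frequencies [1,3].

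These patterns have been studied with particle simulations [4], continuum simulations [5] and reduced models [6]. Tsimring and Aranson [7] obtained a square–stripe criterion from a phenomenological order parameter equation. Cerda, Melo and Rica [8] alternated diffusion with ballistic flight and found a supercritical transition to squares. Park and Moon [9] added a collisional pressure to the flight. They showed numerically that squares give way to stripes as its relative strength $R$ grows. To our knowledge, neither the location nor the nature of this transition has been derived. The standard cubic theory, used for Faraday waves in Ref. [10], does not apply because the pressure is not smooth. Nonsmooth terms are known to change the bifurcation of oscillations and rolls in other systems [11].

In this paper we determine the transition of Ref. [9] in closed form near onset. We find that it consists of two bifurcations with a bimodal phase between them. Such phases are known in binary fluid convection [12], but none was reported for this model.

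In the model, the layer diffuses with constant $D$ while it touches the plate. It then flies for a time $\tau/f$ under the pressure $-\alpha\rho|w|w$, where $\rho$ is the mass per area, $v$ is the horizontal velocity and $w=\nabla\cdot v$. The control parameter is $R=\alpha f/D$. We use the flight time and $\sqrt{D\tau/f}$ as units, and we take the mean density to be 1. With $\beta=R/\tau$, the flight obeys, for $0<t<1$,

$$
\rho_t+\nabla\cdot(\rho v)=0,\qquad (\rho v)_t+\nabla\cdot(\rho v\otimes v)=\beta\nabla(\rho|w|w),\qquad v(0)=-\nabla\ln\rho(0). \tag{1}
$$

It is followed by $\rho_t=\nabla^2\rho$ for a time $s=(1-\tau)/\tau$.

The Floquet multiplier of the flat layer is $F(k)=(1-k^2)e^{-sk^2}$ [9]. It first reaches $-1$ at $s=s_c$ and $k^2=K$, where

$$
K=1+1/s_c,\qquad e^{-s_cK}=s_c .
$$

Thus $s_c=0.27846$, $K=4.59112$ and $\tau_c=0.78219$. We put $\epsilon=K(s_c-s)\simeq7.504(\tau-\tau_c)>0$, so that $F=-e^{\epsilon}$ on the critical circle $k^2=K$.

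We work in a fixed periodic box with critical wave vectors $\pm k_1,\dots,\pm k_N$. Brackets denote spatial means, or means over phase variables when these appear. A flight is called *admissible* if it is a weak solution of Eq. (1) with $v\in L^2(0,1;H^1)$, $w\in L^3$ and $1/2\le\rho\le2$, and if

$$
\tfrac12\langle\rho v^2\rangle(t)+\beta\int_0^t\langle\rho|w|^3\rangle\le\tfrac12\langle\rho v^2\rangle(0).
$$

Every classical solution with density in this range qualifies. We assume that the flights are admissible, and we do not need them to be unique. We do not prove existence for the degenerate system (1). A vanishingly small regularization removes the assumption, as shown below.

To state the results, define

$$
B(y)=\frac{K^2y^3}{e^{2s_cKy}-1+2Ky},\qquad G(c)=K^2\big\{(1+K)c^2-c\,[B(1+c)-B(1-c)]\big\}, \tag{2}
$$

$$
g(c)=\frac{2G(c)}{G(1)},\qquad g_0=\frac{s_cG(1)}8=3.4286,\qquad h=\frac{4s_cK^3\beta}{3\pi\sqrt{g_0\epsilon}}\simeq\frac{2.883\,R}{\sqrt{\tau-\tau_c}} . \tag{3}
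$$

For a planform $\Phi=\sum_j\mathrm{Re}(A_je^{ik_j\cdot x})$, let

$$
V=-\frac12\sum_j|A_j|^2+\frac14\sum_{j,l}g_{jl}|A_j|^2|A_l|^2+\frac{\pi h}4\langle|\Phi|^3\rangle . \tag{4}
$$

Here $g_{jj}=1$, and $g_{jl}=g(\cos\theta_{jl})$ for two different waves at angle $\theta_{jl}$. Gradients of $V$ are taken with respect to the real and imaginary parts of the $A_j$. We fix $h\ge0$ and let $\epsilon\to0$. Let $u_n=\rho-1$ at the $n$th takeoff, with $u_0=O(\sqrt\epsilon)$ in the norm $\|u\|=\sum_k(1+|k|)^8|\hat u_k|$. We prove the following.

**(i)** There is $\lambda<1$ such that $u_n=(-1)^n\sqrt{\epsilon/g_0}\,\Phi_n+O(\epsilon+\epsilon^{1/2}\lambda^n)$, where, as long as $\Phi_n$ stays bounded,

$$
\Phi_{n+1}=\Phi_n-\epsilon\nabla V(\Phi_n)+O(\epsilon^{3/2}+\epsilon^{1/2}\lambda^n). \tag{5}
$$

**(ii)** For two orthogonal waves, $V$ has a unique minimizer $\Phi_*$ up to symmetry. It is a square for $h\le h_1$, a stripe for $h\ge h_2$, and bimodal in between, where

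$$
h_1=\frac{3\pi}{4\sqrt5},\qquad h_2=\frac2{\sqrt3}. \tag{6}
$$

Its amplitude ratio falls continuously and strictly from 1 to 0 on $[h_1,h_2]$. If these are the only critical waves of the box, the layer settles at $\Phi_*$ from any fixed initial amplitudes that are nonzero and unequal in modulus. Precisely, $\lim_{\epsilon\to0}\limsup_{n\to\infty}\mathrm{dist}(\Phi_n,\Phi_*)=0$, with the distance taken modulo symmetry.

**(iii)** In any box with an orthogonal critical pair, the layer settles at $\Phi_*$ from all nearby initial amplitudes. Moreover, $\Phi_*$ has lower $V$ than every other planform with rationally independent wave vectors, however many there are. It also has lower $V$ than every other planform on a hexagonal triad, with any amplitudes and phases. For $R=0$, squares have lower $V$ than all other planforms.

We begin the proof of (i) with a single flight. We compare it with ballistic motion by the relative energy method [13], which requires no expansion of $|w|w$. Put $\delta=\sqrt\epsilon$, so that $u$ and $\beta$ are $O(\delta)$. Let $(\bar\rho,U)$ be the smooth solution with the same initial data and $\beta=0$. Write $W=\nabla\cdot U$ and $z=v-U$. Testing Eq. (1) with $U$ and $U^2/2$, and using the energy inequality, gives

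$$
\tfrac12\langle\rho z^2\rangle(t)+\beta\int_0^t\langle\rho|w|w\,(w-W)\rangle\le-\int_0^t\langle\rho\,z\cdot(z\cdot\nabla)U\rangle\le C\delta\int_0^t\langle\rho z^2\rangle . \tag{7}
$$

If $\beta=0$, then $z=0$, so suppose $\beta>0$. By convexity, $|w|w(w-W)\ge(|w|^3-|W|^3)/3$. Gronwall's inequality then gives $\int_0^1\langle|w|^3\rangle=O(\delta^3)$. The continuity equation may be renormalized because $v\in L^2H^1$ [14]. Hence $\frac{d}{dt}\langle\rho\ln^2\rho\rangle=-2\langle\rho w\ln\rho\rangle$, and $\|\rho-1\|_2=O(\delta)$.

To sharpen this, let $I=\langle(|w|+|W|)(w-W)^2\rangle$. The elementary inequality

$$
(|w|w-|W|W)(w-W)\ge\tfrac12(|w|+|W|)(w-W)^2
$$

bounds one part of the dissipation in Eq. (7) below by $\beta I/4$. The other part is $\beta$ times

$$
\langle\rho|W|W(w-W)\rangle=-\langle z\cdot\nabla(|W|W)\rangle+\langle(\rho-1)|W|W(w-W)\rangle=O(\delta^2\|z\|_2+\delta^{5/2}I^{1/2}).
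$$

Young's and Gronwall's inequalities now give

$$
\sup_t\|z\|_2^2+\beta\int_0^1I\le C\beta\delta^5 . \tag{8}
$$

In particular $\|z\|_2=O(\delta^3)$. By the Schwarz inequality, $|w|w-|W|W$ is $O(\delta^3)$ in $L^1$ of space and time. Since $W=-\nabla^2u+O(\delta^2)$, it follows that $\rho|w|w=-|\nabla^2u|\nabla^2u+O(\delta^3)$ in the same norm.

The landing density is determined by

$$
\rho_{tt}=\partial_i\partial_j(\rho v_iv_j)-\beta\nabla^2(\rho|w|w),
$$

and $\rho$ and $\bar\rho$ have the same initial value and initial time derivative. The difference $\rho(v\otimes v-U\otimes U)$ is $O(\delta^4)$ in $L^1$. Also, $\rho-\bar\rho$ is the divergence of $-\int_0^t[\rho z+(\rho-\bar\rho)U]$, which is $O(\delta^2)$ in $L^1$. Thus $(\rho-\bar\rho)U\otimes U$ contributes $O(\delta^4)$, times a polynomial in $|k|$, to each Fourier coefficient. Diffusion absorbs such polynomials. At the next takeoff we therefore have

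$$
\hat u'_k=e^{-sk^2}\Big\langle e^{-ik\cdot x}\Big[(1+u)\,e^{ik\cdot\nabla u/(1+u)}-\frac{\beta k^2}2|\nabla^2u|\nabla^2u\Big]\Big\rangle+\hat\eta_k,\qquad \|\eta\|=O(\delta^4), \tag{9}
$$

for $k\ne0$. The first term is the exact result of moving each grain from $x$ to $x-\nabla\ln(1+u)$.

For $h>0$, admissibility becomes automatic if we add $\delta^3\nabla^6v$ to the right side of the momentum equation. The energy then controls $v$ in $L^2H^3$, so solutions exist by the standard Galerkin construction. The right side of Eq. (7) gains $\int[-\delta^3\|\nabla^3z\|_2^2+O(\delta^4)\|z\|_2]$. While $1/2\le\rho\le2$, the same estimates give Eq. (8) and also $\int\|\nabla^3z\|_2^2=O(\delta^3)$. Hence $\int\|w\|_\infty=O(\delta)$ and $\rho=1+O(\delta)$, so the density never reaches these bounds. The added term changes Eq. (9) only by $O(\delta^4)$.

Next we reduce Eq. (9) to the critical waves. Its ballistic part expands as $Fu+\mathcal Q(u,u)+\mathcal C(u,u,u)+O(\delta^4)$, with

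$$
\mathcal Q_k=\tfrac12e^{-s_ck^2}\sum_{p+q=k}(k\cdot p)(k\cdot q)\,\hat u_p\hat u_q,
$$

$$
\mathcal C_k=-e^{-s_ck^2}\sum_{p+q+m=k}(k\cdot q)(k\cdot m)\big[\tfrac12+\tfrac16k\cdot p\big]\hat u_p\hat u_q\hat u_m .
$$

Write $u=\phi+\psi(\phi)+\chi$, where $\phi$ lies on the critical circle and $\chi$ lies off it. Here $\psi(\phi)=(1-F)^{-1}\mathcal Q(\phi,\phi)$, evaluated at $s_c$. This decomposition is unique for small $u$. It also covers hexagonal triads, because $1-F=2$ on the circle.

Since $\psi(-\phi)=\psi(\phi)$, the quadratic terms cancel. We obtain $\chi'=F\chi+O(\delta\|\chi\|+\delta^3)$. The noncritical multipliers of the box are uniformly smaller than 1 in modulus, so $\|\chi_n\|=O(\delta\lambda^n+\delta^3)$ for some $\lambda<1$. Up to an error $O(\delta\|\chi\|+\delta^4)$, the new $\phi$ is $-e^\epsilon\phi$ plus the critical part of $2\mathcal Q(\phi,\psi)+\mathcal C(\phi,\phi,\phi)$ and of the pressure term evaluated on $\phi$.

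Let $p$ and $q\ne\pm p$ be critical vectors whose angle has cosine $c$. A nonzero vector is a sum of two critical vectors in at most one way, so

$$
\hat\psi_{p+q}=\frac{B(1+c)}{1+c}\,\hat\phi_p\hat\phi_q .
$$

Its interaction with $-q$ feeds $p$ with coefficient $-s_cK^2cB(1+c)$. Replacing $q$ by $-q$ adds $s_cK^2cB(1-c)$. The only critical triples with sum $p$ have the form $(p,q,-q)$, and their six orderings in $\mathcal C$ give $s_cK^2(1+K)c^2$. The total is $s_cG(c)$. For $q=p$, the counting gives $s_cG(1)/2$ instead. Thus $\phi=\sum_j\mathrm{Re}(a_je^{ik_j\cdot x})$ obeys

$$
a_j'=-e^\epsilon a_j+g_0\sum_lg_{jl}|a_l|^2a_j+s_c\beta K^3\langle|\phi|\phi\,e^{-ik_j\cdot x}\rangle+O(\delta\|\chi\|+\delta^4).
$$

Rescaling gives Eq. (5) and proves (i).

Two properties of $g$ will be needed. The first is $g(0)=0$, which is clear from Eq. (2). It reflects an exact feature of the model at $R=0$: both stages preserve products $\rho_1(x)\rho_2(y)$. The second is

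$$
g(c)\ge1.1\,c^2 . \tag{10}
$$

To see this, let $d(y)$ be the denominator of $B$, and put $\gamma=yd'/d$. Since $d(0)=0$ and its other Taylor coefficients are positive, $\gamma$ increases from 1. The relations defining $K$ give $d(1)=K^2$ and $\gamma(1)=2$. Hence $B/y$ attains its maximum, 1, at $y=1$.

It follows that $B'=(B/y)(3-\gamma)$ is at most 2 for $y\le1$ and at most 1 for $y\ge1$. So $B(1+c)-B(1-c)\le3c$ for $0\le c\le1$. As $G$ is even, $G(c)\ge K^2(K-2)c^2$. Equation (10) follows from $G(1)=4.67305K^2$.

We turn to (ii). Take orthogonal waves with amplitudes $a\ge b\ge0$, and put

$$
r=|a+be^{i\xi}|,\qquad S=\langle r^{-1}\sin^2\xi\rangle .
$$

The values of $\Phi$ are distributed as $r\cos\omega$, with independent uniform phases $\xi$ and $\omega$. Hence $\langle|\Phi|^3\rangle=4\langle r^3\rangle/3\pi$ and $\langle|\Phi|\rangle=2\langle r\rangle/\pi$. Integration by parts gives $\langle r\cos\xi\rangle=abS$. The gradient flow of $V$ is therefore

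$$
\dot a=a\,[1-a^2-h(\langle r\rangle+b^2S)],\qquad \dot b=b\,[1-b^2-h(\langle r\rangle+a^2S)], \tag{11}
$$

and

$$
\frac d{dt}\ln\frac ab=(a^2-b^2)(hS-1). \tag{12}
$$

Put $M=a^2+b^2$ and $q=2ab/M$, so that $q=0$ for stripes and $q=1$ for squares. Then $\langle r\rangle=\sqrt M\,E$ and $S=J/\sqrt M$, where

$$
E(q)=\langle(1+q\cos\xi)^{1/2}\rangle,\qquad J(q)=\langle\sin^2\xi\,(1+q\cos\xi)^{-1/2}\rangle .
$$

A bimodal equilibrium, with $a>b>0$, must have $hS=1$. Equation (11) then reduces to $M+h\langle r\rangle=1$. The whole branch is thus given by

$$
h^{-2}=J(q)\,[J(q)+E(q)],\qquad \sqrt M=hJ(q). \tag{13}
$$

This branch is monotonic. With $c_n=\binom{-1/2}{2n}\langle\cos^{2n}\xi\rangle>0$, we have

$$
J=\sum_{n\ge0}\frac{c_nq^{2n}}{2n+2},\qquad J+E=\sum_{n\ge0}c_n\Big(\frac1{2n+2}-\frac1{4n-1}\Big)q^{2n}.
$$

The only negative coefficient is the $n=1$ term of the second series. Since $c_1=3/16$, derivatives with respect to $q^2$ satisfy $J'\ge3/64$ and $(J+E)'\ge-1/64$. Hence $[J(J+E)]'\ge[3(J+E)-J]/64>0$.

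The endpoint values are

$$
J(0)=\tfrac12,\quad E(0)=1,\qquad J(1)=\frac{4\sqrt2}{3\pi},\quad E(1)=\frac{2\sqrt2}\pi .
$$

So $h^{-2}$ runs from $3/4$ to $80/9\pi^2$. There is exactly one bimodal equilibrium for $h_1<h<h_2$, and none otherwise.

The remaining nonzero equilibria are the stripe and the square. The stripe has $a^2+ha=1$ and $S=1/2a$. Thus $hS<1$ there exactly when $h<h_2$, and by Eq. (12) it is then unstable. The square has $M/2+h\sqrt M(E+J/2)=1$. The left side increases with $M$ and equals $h^2/h_1^2$ at $\sqrt M=hJ$. Thus $hS>1$ there exactly when $h>h_1$, and the square is then unstable.

The potential $V$ is coercive and there are finitely many equilibria, so every trajectory converges to one of them. A trajectory in the invariant sector $a>b>0$ cannot approach the origin, which repels. By Eq. (12), it cannot approach an unstable stripe or square either. For each $h$ exactly one equilibrium is left, namely $\Phi_*$. It attracts a dense set and so minimizes $V$. All other equilibria are linearly unstable, so it is the only minimizer.

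These conclusions carry over to the layer. Equation (5) is an Euler scheme whose errors add up to $O(\sqrt\epsilon)$ over $O(1/\epsilon)$ cycles. The solution therefore follows the gradient flow into any prescribed neighborhood of $\Phi_*$. After that,

$$
V(\Phi_{n+1})\le V(\Phi_n)-\epsilon|\nabla V(\Phi_n)|^2+C\epsilon^{3/2}.
$$

For any small $\kappa>0$, $|\nabla V|$ is bounded away from zero on the nearby shell $\kappa/2\le V-V(\Phi_*)\le\kappa$. For small $\epsilon$, $V$ decreases on this shell, and the solution is trapped for all later cycles. This proves (ii).

Now we add waves of other orientations. Let $k_1,k_2$ be the orthogonal pair, and let $\Phi$ be a combination of these two waves. The function $|\Phi|\Phi$ has only wave vectors $mk_1+nk_2$, so it does not force any oblique critical wave.

The second variation of the last term of $V$ in a direction $\Psi$ is $(3\pi h/2)\langle|\Phi|\Psi^2\rangle$. The function $|\Phi|$ contains only harmonics with $m+n$ even. The nonzero ones of length at most $2\sqrt K$ are $\pm k_1\pm k_2$, $\pm2k_1$ and $\pm2k_2$. None of these is a sum of two critical vectors one of which is oblique. Hence the oblique waves decouple at linear order. A wave at angle $\theta$ to $k_1$ grows at the rate

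$$
\sigma=1-g(\cos\theta)a^2-g(\sin\theta)b^2-\tfrac32h\langle r\rangle . \tag{14}
$$

For the stripe with $h\ge h_2$, we have $a\le h/2$, so $\sigma\le-g(\cos\theta)a^2<0$. If $b>0$, Eqs. (10) and (11) give

$$
\sigma<1-b^2-\tfrac32h\langle r\rangle=h\,\big(a^2S-\tfrac12\langle r\rangle\big).
$$

Now $2S$ is the mean of $1/|x|$ over a sphere of radius $b$ in four dimensions, centered at distance $a$ from the origin. This function is superharmonic, so $2S\le1/a$. Also $\langle r\rangle\ge a$. Thus $\sigma<0$ in all cases.

It follows that, modulo symmetry, $\Phi_*$ is a strict local minimum and an isolated critical point of $V$. The trapping argument applies again and proves the first claim of (iii).

For the global comparison, take any planform. Let $a^2\ge b^2$ be the eigenvalues of the tensor $\sum_j|A_j|^2k_j\otimes k_j/K$. Then $a^2+b^2=\sum_j|A_j|^2$ and $a^2\ge\max_j|A_j|^2$. Equation (10) gives

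$$
\sum_{j,l}g_{jl}|A_j|^2|A_l|^2\ge\sum_{j,l}\cos^2\theta_{jl}\,|A_j|^2|A_l|^2=a^4+b^4 . \tag{15}
$$

The middle expression is the frame potential of Ref. [15]. The inequality is strict unless the waves present are mutually orthogonal. This settles the case $R=0$.

For $R>0$, we show that the orthogonal pair $(a,b)$ also has no larger $\langle|\Phi|^3\rangle$ when the wave vectors are rationally independent. The phases of the waves are then independent and uniform. The inequality we need is a majorization inequality of the kind proved in Ref. [16], and it has a short direct proof.

Combine two waves with amplitudes $a_1,a_2$ into $\sqrt y\cos\omega$, where $y=a_1^2+a_2^2+2a_1a_2\cos\xi$. Let $Y$ be the sum of the other waves. Averaging over $\omega$ and $Y$, and integrating by parts, we find

$$
\frac d{dy}\big\langle|\sqrt y\cos\omega+Y|^3\big\rangle=3\big\langle\sin^2\omega\;|\sqrt y\cos\omega+Y|\big\rangle .
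$$

The right side is an even convex function of $\sqrt y$, so it is nondecreasing. The mean cube is therefore convex in $y$. Its average over $\xi$ cannot increase when $a_1a_2$ is lowered at fixed $a_1^2+a_2^2$.

We may thus move squared amplitude into the strongest wave until it reaches $a^2$, and then merge the rest into a single wave. Together with Eq. (15), this proves the claim for independent wave vectors.

A hexagonal triad has dependent phases and needs a separate estimate. Let

$$
M=\sum_j|A_j|^2,\qquad p_j=|A_j|^2/M,\qquad \zeta=1-\sum_jp_j^2,\qquad \mu=\frac{3\pi\langle|\Phi|^3\rangle}{4M^{3/2}} .
$$

Since $g(1/2)=0.41908$, the quartic sum in $V$ is $M^2(1-0.58092\zeta)$. The orthogonal pair with the same $M$ and with $q^2=1.16184\zeta$ has the same quartic sum. For that pair, $\mu=\langle(1+q\cos\xi)^{3/2}\rangle$. This is a series in $q^2$ with positive coefficients, equal to $8\sqrt2/3\pi=1.20042$ at $q=1$. By convexity it is at most $1+0.233\zeta$. It suffices to show that the triad exceeds this value for $\zeta>0$.

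Suppose first that $\zeta\le1/3$. The largest weight $p$ then satisfies $p\ge2/3$ and $\zeta\le2(1-p)$. Let $\Phi_1$ be that wave, and use $|\Phi|^3\ge\Phi^3\,\mathrm{sgn}\,\Phi_1$. Terms odd in $\Phi-\Phi_1$ average to zero along the crests of $\Phi_1$, and $|\Phi_1|$ has only even harmonics. Hence

$$
\mu\ge\tfrac14\sqrt p\,(9-5p)\ge1+0.47(1-p)\ge1+0.235\zeta ,
$$

where the second step uses concavity on $[2/3,1]$.

Suppose next that $\zeta\ge1/3$, and put $X=|\Phi|\sqrt{2/M}$. Direct expansion gives $\langle X^2\rangle=1$ and $\langle X^4\rangle=\frac32(1+\zeta)$. For any phases, it also gives

$$
\langle X^6\rangle\le15-\tfrac{45}2\sum_jp_j^2+10\sum_jp_j^3+\tfrac{45}2p_1p_2p_3=\tfrac52+\tfrac{15}2\zeta+\tfrac{105}2p_1p_2p_3\le\tfrac52+10.42\zeta ,
$$

because $p_1p_2p_3\le\zeta/18$. Averaging the inequality

$$
X^6-21X^4+54X^3-42X^2+8=(X-1)^2(X-2)^2(X^2+6X+2)\ge0
$$

yields $54\langle X^3\rangle\ge63+21.08\zeta$. Since $\langle X^3\rangle=1.20042\mu$, we get $\mu\ge0.971+0.325\zeta>1+0.233\zeta$. This completes the proof of (iii).

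In the original variables, Eqs. (3) and (6) place the two boundaries, to leading order, at

$$
R_1\simeq0.366\sqrt{\tau-\tau_c},\qquad R_2\simeq0.401\sqrt{\tau-\tau_c},\qquad \frac{R_2}{R_1}\to\frac{8\sqrt5}{3\sqrt3\,\pi}=1.096 . \tag{16}
$$

The corresponding frequencies are $f_{1,2}=DR_{1,2}/\alpha$. The transition is governed by $R/\sqrt{\tau-\tau_c}$, because the pressure acts at second order in the amplitude while inertia saturates the waves at third order.

Park and Moon displayed squares at $R=0.074$ and stripes at $R=0.126$, both for $\tau=0.85$ (Fig. 2 of Ref. [9]). With no adjustable parameter, Eq. (16) gives $R_1=0.095$ and $R_2=0.104$, which lie between these values. This is only a consistency check, since $\epsilon=0.47$ is not small there.

Our results concern the model near onset. They do not cover long-wave instabilities of an infinite layer. For resonant planforms other than hexagonal triads, such as twelvefold quasipatterns, we have not proved the global comparison at $R>0$, although $\Phi_*$ is locally stable against them. In experiments the onset of waves is hysteretic, and the transition frequency depends little on the acceleration [3]. We therefore do not identify the bimodal phase with the mixed patterns observed there.

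In conclusion, the competition between inertia and local saturation proposed by Park and Moon can be solved exactly near onset. It produces the sequence of squares, bimodal patterns and stripes, with two continuous transitions whose locations scale as $\sqrt{\tau-\tau_c}$. The relative width of the intermediate phase, about ten percent in $R$, is independent of all parameters of the model.

---

[1] F. Melo, P. Umbanhowar and H. L. Swinney, Phys. Rev. Lett. **72**, 172 (1994).

[2] F. Melo, P. Umbanhowar and H. L. Swinney, Phys. Rev. Lett. **75**, 3838 (1995).

[3] P. B. Umbanhowar and H. L. Swinney, Physica A **288**, 344 (2000).

[4] C. Bizon, M. D. Shattuck, J. B. Swift, W. D. McCormick and H. L. Swinney, Phys. Rev. Lett. **80**, 57 (1998).

[5] J. Bougie, J. Kreft, J. B. Swift and H. L. Swinney, Phys. Rev. E **71**, 021301 (2005); B. Chandra, S. Dunatunga and K. Kamrin, arXiv:2604.21448.

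[6] I. S. Aranson and L. S. Tsimring, Rev. Mod. Phys. **78**, 641 (2006).

[7] L. S. Tsimring and I. S. Aranson, Phys. Rev. Lett. **79**, 213 (1997).

[8] E. Cerda, F. Melo and S. Rica, Phys. Rev. Lett. **79**, 4570 (1997).

[9] H.-K. Park and H.-T. Moon, Phys. Rev. E **65**, 051310 (2002); arXiv:nlin/0101005.

[10] P. Chen and J. Viñals, Phys. Rev. Lett. **79**, 2670 (1997).

[11] M. Steinherr Zazo and J. D. M. Rademacher, SIAM J. Appl. Dyn. Syst. **19** (2020); A. Prugger, J. D. M. Rademacher and J. Yang, *ibid.* **22** (2023); L. Masur and J. D. M. Rademacher, arXiv:2609.24355.

[12] *Convection in binary fluid mixtures: A model of four coupled amplitudes*, arXiv:physics/0603203.

[13] C. M. Dafermos, Arch. Rational Mech. Anal. **70**, 167 (1979); E. Feireisl, B. J. Jin and A. Novotný, J. Math. Fluid Mech. **14**, 717 (2012).

[14] R. J. DiPerna and P.-L. Lions, Invent. Math. **98**, 511 (1989).

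[15] J. J. Benedetto and M. Fickus, Adv. Comput. Math. **18**, 357 (2003).

[16] A. Baernstein II and R. C. Culverhouse, Studia Math. **152**, 231 (2002).
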